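\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cp}{{\mathbb C}{\mathbb P}}
\newcommand{\tp}{{\mathbb T}{\mathbb P}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title{Tropical Homology and Logarithmic Forms}
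\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Itenberg, Katzarkov, Mikhalkin and Zharkov proved that the tropical cohomology of a smooth tropical limit is the associated graded of the weight filtration on the limiting cohomology of the family. We give a short proof. Tropical cochains are realized as logarithmic forms on the strata of a central fiber, and the resulting filtration is recognized as the weight filtration by linear algebra.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Tropical homology of a degeneration}
A projective tropical variety is a polyhedral complex $X$ in the tropical projective space $\tp^N$. The polyvectors tangent to its faces form coefficient systems $\F_p$, and the groups $H_q(X;\F_p)$ are its tropical homology groups. Such complexes arise as limits of amoebas of complex varieties $Z_w\subset\cp^N$ as $w\to0$. This paper contains a new proof of the main result of \cite{IKMZ}.

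\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that a complex analytic family $\cZ\subset\cp^N\times\D^*$ of projective varieties over the punctured disc has as its tropical limit a smooth projective $\Q$-tropical variety $X$. Then the limiting mixed Hodge structure on the cohomology of the canonical fiber $\cZ_\infty$ is of Hodge--Tate type, and for all $p,q$ there is a natural isomorphism
$$\Hom(H_q(X;\F_p),\Q)\cong\Gr^W_{2p}H^{p+q}(\cZ_\infty;\Q).$$
\end{theorem}

\begin{corollary}\label{cor:main}
For small $w\ne0$ the fiber $Z_w$ is smooth and $h^{p,q}(Z_w)=\dim H_q(X;\F_p)$.
\end{corollary}

The proof rests on three observations.
\begin{enumerate}
\item If $X$ is truncated by a suitable large polytope, the dual complex of the corresponding central fiber $Y$ carries all of the tropical cohomology. The faces at infinity need no separate treatment.
\item On each closed stratum of $Y$ the relative logarithmic $p$-forms have no higher cohomology, and their global sections form the tropical coefficient group $\F^p$. All these sections are closed. Hence the Mayer--Vietoris spectral sequence of $Y$ degenerates, and its filtration $L$ is opposite to the Hodge filtration.
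\item In a Hodge--Tate limit, a filtration which is opposite to the Hodge filtration and is lowered by the logarithm of monodromy must be the weight filtration.
\end{enumerate}
Sections \ref{sec:tropical} and \ref{sec:fiber} construct $Y$ starting from the definition of the tropical limit. The comparison itself occupies Sections \ref{sec:lmhs} and \ref{sec:proof}. We take only definitions from \cite{IKMZ}.

\subsection{Earlier work}
The original proof connects the tropical chain complex with the first page of Steenbrink's weight spectral sequence through an auxiliary double complex with two filtrations. Amini and Piquerez \cite{AP} constructed a tropical Steenbrink sequence for abstract tropical manifolds, which was used in \cite{AAPS} to extend Theorem \ref{thm:main}. Mikami \cite{Mi} recently simplified the construction of that sequence. In all these proofs the theorem comes from matching two spectral sequences together with their restriction and Gysin differentials. Ambrosi and Manzaroli \cite{AM} compute the Hodge numbers of a more general class of degenerations, again by comparing the weight parts of several spectral sequences.

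Here no tropical Steenbrink sequence is built and no Gysin map is computed. We also do without Deligne's resolution of the coefficient groups and their description as Orlik--Solomon algebras. In their place we use the classical fact that $W$ is the monodromy filtration.

Several ingredients are borrowed. Resolving logarithmic forms by their restrictions to strata is the method of Gross and Siebert \cite{GS} for toric Calabi--Yau degenerations, and this is the closest precedent for (2). Harder and Lee \cite{HL} have a related tropical computation for Landau--Ginzburg models. The vanishing for hyperplane arrangements goes back to \cite{ESV}, and the Hodge--Tate splitting used in (3) to \cite{De97}. Toric models of the kind used below appear in \cite{HK,IKMZ}, and triangulations are extended from a compact part of $X$ in \cite{IKMZ,Mi}. Our spectral sequence is a \v Cech form of the Leray spectral sequence mentioned in a remark in the introduction of \cite{IKMZ}.

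\section{Tropical limits and their cohomology}\label{sec:tropical}

\subsection{Smooth projective tropical varieties}
Put $\T=[-\infty,\infty)$. A point of $\tp^N$ is a tuple $(x_0:\dots:x_N)$ of elements of $\T$, not all $-\infty$, taken up to a common translation. Its {\em sedentarity} is the set $\{i: x_i=-\infty\}$. The points of empty sedentarity form $\R^N=\R^{N+1}/\R(1,\dots,1)$. Let $e_0,\dots,e_N\in\Z^N$ be the images of the standard basis. The dual lattice $M=\{m\in\Z^{N+1}:\sum m_i=0\}$ indexes the Laurent monomials $z^m$ on $\cp^N$. We write $\<\Delta\>$ for the rational tangent space of a polyhedron $\Delta$.

A smooth projective $\Q$-tropical variety $X\subset\tp^N$ of dimension $n$ has the following properties, and we use no others.
\begin{itemize}
\item[(T1)] $X$ is the closure of $X^\circ=X\cap\R^N$, which is a finite complex of rational polyhedra of pure dimension $n$.
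\item[(T2)] Near a point of sedentarity $I$, membership in $X$ does not depend on the coordinates $x_i$, $i\in I$.
\item[(T3)] For each face $\Delta$ of $X^\circ$, the tangent cone of $X$ along $\Delta$, taken modulo the span of $\Delta$, is the support of the Bergman fan of a loopless matroid in a suitable lattice basis.
\end{itemize}
Property (T2) is the regularity condition of \cite{IKMZ}. There a facet may reach $x_i=-\infty$ only if $x_i$ has a non-negative coefficient in each of its defining inequalities $\<m,x\>\le a$ in the given chart, and the inequalities with a positive coefficient hold automatically near such a point. Property (T3) passes to subdivisions, since multiplying a Bergman fan by a line amounts to adding a coloop.

For $x\in X$ of sedentarity $I$, the space $\F_p(x)\subset\wedge^p(\Q^N/\<e_i\>_{i\in I})$ is the sum of $\wedge^p\<\Delta\>$ over the faces $\Delta\ni x$ of the same sedentarity. The maps between these spaces are inclusions and projections. The dual spaces are the stalks of a constructible sheaf $\F^p$, and the dual of the cellular chain complex computes its cohomology (see \cite{MZ}):
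$$\Hom(H_q(X;\F_p),\Q)=H^q(X;\F^p).$$

\subsection{Tropical limit}\label{sec:limit}
The family $\cZ$ is a closed analytic set of pure dimension $n+1$ with $n$-dimensional fibers $Z_w$. We shrink the disc whenever convenient. Put $t=|w|^{-1}$ and $\Log_t(z)=(\log_t|z_0|:\dots:\log_t|z_N|)$. To say that $X$ is the {\em tropical limit} means that $\Log_t(Z_w)\to X$ in the Hausdorff sense and that each facet has weight one.

The weight is read off as follows. Let $x$ be an interior point of a facet, and let $\mu=(m_1,\dots,m_n)\in M^n$ restrict to a basis of the dual lattice of that facet. Take a small ball $B$ around $x$ in $x+\ker\mu$. For small $w$, the weight is the number of points of $Z_w\cap\Log_t^{-1}(B)$, counted with intersection multiplicity, at which $z^{m_1},\dots,z^{m_n}$ take prescribed values with $\log_t|z^{m_i}|=\<m_i,x\>$. (This is the degree of the cycle used in \cite{IKMZ} over the compact $n$-torus.)

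\begin{lemma}\label{lem:extend}
No component of $Z_w$ lies in a coordinate hyperplane. The family $\cZ$ is cut out by homogeneous polynomials in $z$ whose coefficients are meromorphic at $w=0$.
\end{lemma}

\begin{proof}
By (T1) and (T2), a point of $X$ has at most $n$ coordinates equal to $-\infty$. So a point of $Z_w$ has at most $n$ vanishing coordinates, which gives the first claim. By compactness of $X$ we also have $\max_j|z_j|\le t^c\max_{i\le n}|z_i|$ on $Z_w$ for some constant $c$. Hence $(z_0,\dots,z_n,w)$ makes the affine cone over $\cZ$ a finite branched cover of $(\C^{n+1}\setminus0)\times\D^*$, of degree $d$ say.

For a linear form $\ell$ consider $\prod_{s=1}^d\ell(z-z^{(s)})$, where the $z^{(s)}$ are the points of the cone over $(z_0,\dots,z_n,w)$. This function is holomorphic, homogeneous of degree $d$ in $z$, and bounded by a multiple of $t^{cd}|z|^d$. It is therefore a polynomial in $z$ with meromorphic coefficients. As $\ell$ varies, these polynomials cut out $\cZ$.
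\end{proof}

\subsection{Truncation and triangulation}
Normalize the coordinates on $\tp^N$ by $\max_ix_i=0$. Covering $\tp^N$ by finitely many neighborhoods as in (T2), we find $R_0>0$ with the following property:
\begin{equation}\label{eq:product}
\text{varying coordinates within $[-\infty,-R_0]$ preserves $X$.}
\end{equation}
Fix an integer $R>R_0$. The polytope $Q=\{x:x_i\ge-R\text{ for all }i\}\subset\R^N$ is a union of $N+1$ cubes $\{x_j=0\}$. Define the retraction
$$r:\tp^N\to Q,\qquad r(x)_i=\max(x_i,-R),$$
and put $K=X\cap Q$. By \eqref{eq:product}, $X=r^{-1}(K)$ and $K$ has pure dimension $n$.

Consider a triangulation of $Q$ which refines the cubes. For a simplex $S$ let $I(S)$ be the set of $i$ such that $x_i=-R$ on $S$. Let $C_J$ be the cone spanned by $-e_j$, $j\in J$. We call the polyhedra $S+C_J$ with $J\subset I(S)$ {\em cells}. They subdivide $\R^N$: a point $x$ lies in the relative interior of $S+C_J$ exactly when $r(x)$ lies in that of $S$ and $J=\{i:x_i<-R\}$.

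A subdivision is {\em convex} if its maximal polyhedra are the domains of linearity of a convex function. It is {\em unimodular} if its vertices are integral and the closed cone over each $\Delta\times\{1\}$ is spanned by part of a basis of $\Z^{N+1}$.

\begin{proposition}\label{prop:triangulation}
After a base change $w\mapsto w^\kappa$, which dilates $X$ and $Q$ by $\kappa$, we can triangulate $Q$ so that $K$ is a subcomplex and the cells form a convex unimodular subdivision of $\R^N$.
\end{proposition}

\begin{proof}
Cut $Q$ by finitely many rational hyperplanes so that $K$ and the cubes become subcomplexes. This subdivision is convex. By \cite[Chapter III, Theorem 4.1]{KKMS}, a convex rational subdivision of a polytope has a convex refinement which becomes a unimodular triangulation after a dilation. Take such a refinement, with convex function $\phi$.

The cell $S+C_J$ is unimodular because $S$ is unimodular and lies in a face of a cube on which the $x_j$, $j\in J$, are constant. The function
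$$g(x)=\sum_i\max(x_i,\ \max_jx_j-R),$$
computed in the chart $x_0=0$, is convex on $\R^N$, and $r$ is affine on each of its domains of linearity. So for small $\varepsilon>0$ the function $g+\varepsilon\,\phi\circ r$ is convex, and its domains of linearity are the maximal cells.
\end{proof}

The base change affects neither $H^q(X;\F^p)$ nor the weight filtration on $H^\bullet(\cZ_\infty;\Q)$. We assume from now on that it has been made.

\subsection{Tropical cohomology, the simplicial version}
For a simplex $S\subset K$ put
$$M_S=\{m\in M\otimes\Q: m_i=0\text{ for }i\in I(S)\}.$$
Let $\F^p(S)$ be the quotient of $\wedge^pM_S$ by the forms that vanish on $\<T\>$ for every $n$-simplex $T\supset S$ of $K$. If $S\subset S'$, the inclusion $M_S\subset M_{S'}$ induces a map $\F^p(S)\to\F^p(S')$. We obtain a simplicial cochain complex
$$C^q(K;\F^p)=\bigoplus_{\dim S=q}\F^p(S).$$
For a vertex $v$ of $K$ let $U_v\subset X$ be the preimage under $r$ of its open star.

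\begin{lemma}\label{lem:cech}
The complex $C^\bullet(K;\F^p)$ is the \v Cech complex of $\F^p$ for the cover $\{U_v\}$, and it computes $H^\bullet(X;\F^p)$.
\end{lemma}

\begin{proof}
The fiber of $r:X\to K$ over an interior point of $S$ is the cube $[-\infty,-R]^{I(S)}$. By \eqref{eq:product}, $X$ is a product in these coordinates near the fiber. So on this cube $\F^p$ is constant along each sedentarity stratum, and its cohomology is the stalk at the corner $(-\infty,\dots,-\infty)$, placed in degree $0$. The tangent spaces of the facets at this corner are the projections of the spaces $\<T\>$, $T\supset S$. Hence the stalk is $\F^p(S)$.

By proper base change, $Rr_*\F^p$ is a single sheaf, constant on the interior of each $S$ with stalk $\F^p(S)$. On the open star of $S$ such a sheaf has sections $\F^p(S)$ and no higher cohomology.
\end{proof}

\section{The central fiber and the limiting mixed Hodge structure}

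\subsection{Construction of the central fiber}\label{sec:fiber}
Let $P$ be the toric variety of the fan of cones over $(-\Delta)\times\{1\}$, where $\Delta$ runs over all cells. By Proposition \ref{prop:triangulation}, $P$ is smooth and the last coordinate defines a projective morphism $w:P\to\C$. The asymptotic cones of the cells are the $C_J$, so $w^{-1}(\C^*)=\cp^N\times\C^*$.

The fiber $w^{-1}(0)$ is a union of orbits $O_\Delta$, one for each cell. If $\dim\Delta=k$, the affine chart of $\Delta$ is $\C^{k+1}\times O_\Delta$. A monomial $w^az^m$ is regular on it if and only if $\<m,x\>\le a$ on $\Delta$. The coordinates $y=(y_0,\dots,y_k)$ on the first factor correspond to the vertices and the rays of $\Delta$, and $w$ is the product of those corresponding to vertices. We let $y_0$ correspond to a vertex.

Let $\cY$ be the closure of $\cZ$ in $w^{-1}(\D)$, and let $Y$ be its fiber over $0$. By Lemma \ref{lem:extend}, $\cY$ is an analytic set of pure dimension $n+1$ whose intersection with the big torus is dense. For a simplex $S\subset K$ put
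$$Y_S=\cY\cap\overline O_S,\qquad Y_S^\circ=Y_S\setminus\bigcup_{v\notin S}Y_v .$$

Call a subvariety of a torus {\em linear} if in suitable monomial coordinates it is the intersection of the torus with an affine subspace. We need the following result.

\begin{theorem}[Katz--Payne {\cite[Propositions 2.4 and 4.2]{KP}}]\label{thm:KP}
Let $\Sigma$ be a unimodular fan with the same support as a $d$-dimensional Bergman fan. Let $V$ be a complete subvariety of pure dimension $d$ in the toric variety of $\Sigma$, with no component in the boundary. Suppose that $V$ meets each orbit of codimension $d$ transversally in one point. Then the intersection of $V$ with the torus is linear, and its tropicalization is the support of $\Sigma$.
\end{theorem}

In \cite{KP} the variety $V$ is irreducible. This is automatic. A Bergman fan contains no smaller balanced fan of the same dimension \cite[Lemma 2.4]{FR}, so every component of $V$ passes through all the given smooth points.

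\begin{proposition}\label{prop:model}
The space $\cY$ is smooth, and $Y$ is a reduced simple normal crossing divisor with dual complex $K$ and connected strata $Y_S$. For $I=I(S)$ we have
$$Y_S^\circ=\C^I\times A_S\subset\C^I\times O_{S+C_I},$$
where $A_S$ is linear.
\end{proposition}

\begin{proof}
{\em Step 1: the orbits met by $\cY$.} Suppose that $\cY$ meets $O_\Delta$. Choose a holomorphic arc in $\cY$ centered at a point of $O_\Delta$ and otherwise contained in the big torus. Along this arc $\Log_t(z)$ tends to $-\ord(z)/\ord(w)$, which is an interior point of $\Delta$. This point lies in $X$, so $\Delta\subset X$.

Conversely, let $\Gamma\subset X$ be an $n$-cell with an interior point $x$. Choose a sequence in $\cZ$ along which $w\to0$ and $\Log_t(z)\to x$. A subsequence converges to a point of some $O_\Delta$. The regular monomials of the chart of $\Delta$ are bounded on it, so $x\in\Delta$. As $\Delta\subset X$, we get $\Delta=\Gamma$. Thus $\cY$ meets $O_\Gamma$.

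{\em Step 2: dimensions.} Let $\Delta\subset X$ be a $k$-cell and put $V_\Delta=\cY\cap\overline O_\Delta$. This is a projective variety, and each of its components has dimension at least $n-k$. A component of positive dimension cannot lie in the affine variety $O_\Delta$, so it meets the boundary divisor of $\overline O_\Delta$. By descending induction on $k$, the variety $V_\Delta$ has pure dimension $n-k$ and no component in the boundary.

{\em Step 3: the cells of dimension $n$.} For an $n$-cell $\Gamma\subset X$ the set $V_\Gamma$ is finite. So $y$ makes a neighborhood of $V_\Gamma$ in $\cY$ a branched cover of a polydisc in $\C^{n+1}$, of some degree $d\ge1$. Write $y_i=w^{a_i}z^{m_i}$ and fix a generic interior point $x\in\Gamma$. For large $t$ the real torus $|y_i|=t^{\<m_i,x\>-a_i}$ lies in the polydisc. Being maximally totally real, it is not contained in the branch locus, so one of its points has $d$ distinct preimages.

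These preimages have the same values of $w,z^{m_1},\dots,z^{m_n}$, and $|w|=1/t$. Their images under $\Log_t$ tend to $x$, because their coordinates in $O_\Gamma$ stay in a compact set. The vectors $m_1,\dots,m_n$ restrict to a basis of the dual lattice of $\Gamma$. Since the weight is one, $d=1$. A one-sheeted analytic cover of a polydisc is the graph of a holomorphic map. Hence $V_\Gamma$ is a single point, near which $\cY$ is smooth and transversal to all orbits.

{\em Step 4: the other cells.} By Steps 1--3 and (T3), Theorem \ref{thm:KP} applies to $V_\Delta$ and the star of $\Delta$ in $X$. So $A=\cY\cap O_\Delta$ is linear. Choose affine coordinates $(u,u')$ on $O_\Delta$ with $A=\{u'=0\}$. Every point of $A$ is the only point in its fiber of the map $(y,u)$ on $\cY$. Therefore this map is a finite branched cover near each point of $A$, and its local degree is locally constant on $A$. The degree is one near $V_\Gamma$ for an $n$-cell $\Gamma\supset\Delta$, and $A$ is connected. So $\cY$ is a graph over $(y,u)$ near every point of $A$.

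Thus $\cY$ is smooth along $Y$, and the $y_i$ form part of a coordinate system on it. This proves the first assertion.

{\em Step 5: the open strata.} The set $Y_S^\circ$ is the closure of $\cY\cap O_S$ in
$$\bigcup_{J\subset I}O_{S+C_J}=\C^I\times O_{S+C_I}.$$
By \eqref{eq:product}, the tropicalization of $\cY\cap O_S$ is invariant under translation by the $e_i$, $i\in I$. A subvariety of a torus with this property is invariant under the corresponding subtorus $(\C^*)^I$, see \cite[Lemma 5.2]{KP}. Hence $Y_S^\circ=\C^I\times(\cY\cap O_{S+C_I})$, and the second factor is linear by Step 4.
\end{proof}

\begin{corollary}\label{cor:strata}
The ring $H^\bullet(Y_S^\circ;\C)$ is generated by the forms $d\log(w^bz^m)$, where $m\in M\cap M_S$ takes the constant value $b$ on $S$. The group $H^a(Y_S^\circ;\Q)$ is pure of type $(a,a)$, and $H^\bullet(Y_S;\Q)$ is of Hodge--Tate type.
\end{corollary}

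\begin{proof}
These monomials are the characters of $O_{S+C_I}$. By Brieskorn's theorem \cite[Lemme 5]{Br}, the cohomology ring of the complement of an affine hyperplane arrangement is generated by the logarithmic differentials of the equations of the hyperplanes. This gives the first two claims. By Poincar\'e duality, $H_c^\bullet(Y_{S'}^\circ)$ is of Hodge--Tate type for every $S'$. The variety $Y_S$ is stratified by such $Y^\circ_{S'}$, and the last claim follows from the long exact sequences with compact supports.
\end{proof}

\subsection{Limiting mixed Hodge structure}\label{sec:lmhs}
The canonical fiber $\cZ_\infty$ is the pull-back of $\cZ$ to the universal cover of $\D^*$. Let $\pi:\cZ_\infty\to\cY$ be the projection and let $\psi=(R\pi_*\Q)|_Y$ be the complex of nearby cycles. Then $H^k(\cZ_\infty;\Q)=H^k(Y;\psi)$. Put
$$\omega^\bullet=\Omega^\bullet_{\cY/\D}(\log Y)\otimes\cO_Y .$$
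The following facts hold for every projective semistable degeneration; see \cite{St}, \cite[Sections 11.2 and 11.3]{PS} and, for (H3), \cite[Section 4.2]{Sa}.
\begin{itemize}
\item[(H1)] There are quasi-isomorphisms
$$\psi\otimes\C\longleftarrow\Omega^\bullet_{\cY}(\log Y)[\log w]\big|_Y\longrightarrow\omega^\bullet .$$
The first pulls forms back to $\cZ_\infty$, and the second sets $\log w$ and $d\log w$ to zero. The Hodge filtration $F^p$ is induced by $\omega^{\ge p}$, and $\dim\Gr_F^pH^{p+q}(\cZ_\infty)=h^{p,q}(Z_w)$.
\item[(H2)] Each $\Gr^W_jH^k(\cZ_\infty)$ is a subquotient of a sum of Tate twists of cohomology groups of the $Y_S$.
\item[(H3)] The monodromy is unipotent, and its logarithm $\nu$ satisfies $\nu F^p\subset F^{p-1}$. The weight filtration on $H^k(\cZ_\infty)$ is the unique finite filtration such that $\nu W_j\subset W_{j-2}$ and $\nu^j:\Gr^W_{k+j}\to\Gr^W_{k-j}$ is bijective for all $j\ge0$.
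\end{itemize}

The cover of $Y$ by its components gives the Mayer--Vietoris spectral sequence
\begin{equation}\label{eq:MV}
E_1^{q,p}=\bigoplus_{\dim S=q}H^p(Y_S;\psi)\ \Longrightarrow\ H^{p+q}(\cZ_\infty;\Q).
\end{equation}
We index the resulting filtration $L$ of $H^k(\cZ_\infty;\Q)$ so that $L_p/L_{p-1}=E_\infty^{k-p,p}$.

\begin{theorem}\label{thm:MV}
\begin{enumerate}
\item Sending $m_1\wedge\dots\wedge m_p$ to the class of
$$(2\pi i)^{-p}\,d\log z^{m_1}\wedge\dots\wedge d\log z^{m_p}$$
defines an isomorphism of complexes $C^\bullet(K;\F^p)\cong E_1^{\bullet,p}$. The monodromy acts trivially on $E_1$.
\item The spectral sequence degenerates at $E_2$, and there is a decomposition $H^k(\cZ_\infty;\C)=\bigoplus_aV^a$ with
$$L_p\otimes\C=\bigoplus_{a\le p}V^a,\qquad F^p=\bigoplus_{a\ge p}V^a .$$
\end{enumerate}
\end{theorem}

We prove this in Section \ref{sec:proof}. First we deduce the main results.

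\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Let $H=H^k(\cZ_\infty;\C)$. Theorem \ref{thm:MV} and Lemma \ref{lem:cech} give an isomorphism over $\Q$
\begin{equation}\label{eq:iso}
H^{k-p}(X;\F^p)\cong L_p/L_{p-1},
\end{equation}
and $\dim L_p/L_{p-1}=\dim\Gr_F^pH$. Corollary \ref{cor:main} now follows from (H1).

By (H2) and Corollary \ref{cor:strata}, $H$ is of Hodge--Tate type. So the spaces $I^a=F^a\cap W_{2a}$ split both $F$ and $W$. By (H3), $\nu I^a\subset I^{a-1}$, and $\nu^{p-q}:I^p\to I^q$ is bijective whenever $p\ge q$ and $p+q=k$.

The monodromy acts trivially on $E_1$, so $\nu L_a\subset L_{a-1}$. Since $V^a=F^a\cap(L_a\otimes\C)$, we get $\nu V^a\subset V^{a-1}$. The isomorphisms
$$V^a\cong\Gr_F^aH\cong I^a$$
commute with $\nu$. Hence $\nu^{p-q}:V^p\to V^q$ is bijective as well. The filtration $W'_{2p}=W'_{2p+1}=L_p$ therefore has the properties in (H3), and so $W'=W$. Thus \eqref{eq:iso} is the required isomorphism.

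It remains to check that it does not depend on $R$ and the triangulation. Any two choices are refined by a third: take a larger $R$, and include the walls of both cell subdivisions among the hyperplanes in the proof of Proposition \ref{prop:triangulation}. A refinement gives a toric morphism, and hence a map $f:\cY'\to\cY$ which identifies the canonical fibers. For each new vertex $v'$ choose a vertex $v$ of the smallest old cell containing $v'$. Then $f(Y'_{v'})\subset Y_v$ and $U'_{v'}\subset U_v$. The first inclusions give a morphism of the spectral sequences \eqref{eq:MV} which is the identity on the abutment. It preserves the forms $d\log z^m$, so on $E_1$ it is the \v Cech refinement map given by the second inclusions. This map induces the identity of $H^q(X;\F^p)$.
\end{proof}

\begin{remark}
The proof shows that $V^p=F^p\cap W_{2p}$. Thus tropical cocycles, written as logarithmic forms, represent Deligne's splitting of the limiting mixed Hodge structure.
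\end{remark}

\section{Proof of Theorem \ref{thm:MV}}\label{sec:proof}

Put $\omega_S^\bullet=\omega^\bullet\otimes\cO_{Y_S}$. This is a quotient complex of $\omega^\bullet$ whose terms are vector bundles on $Y_S$. We write $\omega^\bullet|_{Y_S}$ for the restriction in the sense of sheaves.

The closure in $P$ of the hyperplane $z_i=0$ meets $\overline O_S$ only if $i\in I(S)$. So for $m\in M\cap M_S$ the monomial $z^m$ has no zeros or poles near $Y_S$ except along $Y$. Taking products of the forms $d\log z^m$, we get a map
$$\lambda_S:\wedge^pM_S\otimes\C\to H^0(Y_S;\omega_S^p),$$
whose image consists of closed forms.

\subsection{Logarithmic forms on a stratum}

\begin{lemma}\label{lem:forms}
The map $\lambda_S$ induces an isomorphism $\F^p(S)\otimes\C\cong H^0(Y_S;\omega_S^p)$, and $H^j(Y_S;\omega_S^p)=0$ for $j>0$.
\end{lemma}

\begin{proof}
Let $\Omega^a$ be the bundle of $a$-forms on $Y_S$ with logarithmic poles along $Y_S\setminus Y_S^\circ$. By Deligne \cite[3.2.13, 3.2.14]{De71}, its global sections are closed and inject into $H^a(Y_S^\circ;\C)$, and
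$$\dim H^k(Y_S^\circ;\C)=\sum_{a+j=k}\dim H^j(Y_S;\Omega^a).$$
By Corollary \ref{cor:strata} the injection is onto. Hence $\Omega^a$ has no higher cohomology, and its sections are spanned by products of the forms listed in that corollary.

Take residues along the components $Y_v$, $v\in S$. A tuple of residues is an affine function on $S$, and $d\log w$ gives the constant function $1$. This yields an exact sequence
$$0\to\Omega^1\to\omega_S^1\to\<S\>^*\otimes\cO_{Y_S}\to0,$$
in which $d\log z^m$ goes to $-m|_{\<S\>}$. The restriction $M_S\to\<S\>^*$ is onto, since $\<S\>$ meets the span of the $e_i$, $i\in I(S)$, only in $0$. So the forms $d\log z^m$ split the sequence, and
\begin{equation}\label{eq:split}
\omega_S^p\cong\bigoplus_a\Omega^a\otimes\wedge^{p-a}\<S\>^* .
\end{equation}
This proves the vanishing and the surjectivity of $\lambda_S$.

For an $n$-simplex $T\supset S$, the stratum $Y_T$ is a point. The fiber of $\omega_S^p$ at this point is $\wedge^p\<T\>^*\otimes\C$, and the value of $\lambda_S(\alpha)$ there is $(-1)^p\alpha|_{\<T\>}$. By the definition of $\F^p(S)$, it remains to show that a section of $\omega^p_S$ vanishing at all these points is zero.

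By \eqref{eq:split} it suffices to treat a section $\eta$ of $\Omega^a$. Its $a$-fold residue along a stratum $Y_{S'}\subset Y_S$ of codimension $a$ is a holomorphic function on a compact connected manifold. This function vanishes at a point $Y_T\in Y_{S'}$, so it is zero. Hence the class of $\eta$ lies in $W_{2a-1}H^a(Y_S^\circ)$, which is zero by Corollary \ref{cor:strata}. Therefore $\eta=0$.
\end{proof}

\begin{lemma}\label{lem:local}
The projection $\omega^\bullet|_{Y_S}\to\omega_S^\bullet$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
This is the usual local computation, as in \cite{St}. At a point of $Y_S$ choose coordinates $(y_0,\dots,y_l,u)$ on $\cY$ with $w=y_0\cdots y_l$. A germ of $\omega^\bullet$ is a convergent sum $\sum y^\alpha\eta_\alpha$ over the exponents $\alpha\ge0$ having some entry $\alpha_j=0$. Here $\eta_\alpha$ is a form in $d\log y$ and $du$ whose coefficients depend only on $u$. The differential preserves $\alpha$.

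Each $\alpha$ occurring in the kernel of the projection also has some entry $\alpha_i>0$. The vector field $\xi=y_i\partial_{y_i}-y_j\partial_{y_j}$ kills $w$, and its Lie derivative multiplies $y^\alpha\eta_\alpha$ by $\alpha_i$. By Cartan's formula, $\alpha_i^{-1}\iota_\xi$ is a contracting homotopy on this summand. These homotopies preserve convergence, so the kernel is acyclic.
\end{proof}

\subsection{The Mayer--Vietoris complex}
By (H1) and the two lemmas,
$$H^p(Y_S;\psi)\otimes\C=H^p(Y_S;\omega_S^\bullet)=\F^p(S)\otimes\C .$$
The forms in Theorem \ref{thm:MV}(1) represent rational classes on the complement of $Y$ in a neighborhood of $Y_S$. So their classes in $H^p(Y_S;\psi)\otimes\C$ are rational and invariant under the monodromy. They are also compatible with restriction to smaller strata. This proves (1).

For (2), consider the maps to and between total complexes of sheaves
$$\omega^\bullet\longrightarrow\bigoplus_S\omega^\bullet|_{Y_S}[-\dim S]\longrightarrow\bigoplus_S\omega_S^\bullet[-\dim S].$$
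By (H1), the complexification of \eqref{eq:MV} is the spectral sequence of the middle complex filtered by $\dim S$. By Lemma \ref{lem:local}, the second map is a filtered quasi-isomorphism for this filtration.

The composite is a filtered quasi-isomorphism for the filtration by the degree of forms. Indeed, in degree $p$ it is the tensor product of the vector bundle $\omega^p$ with the standard resolution
$$0\to\cO_Y\to\bigoplus_{\dim S=0}\cO_{Y_S}\to\bigoplus_{\dim S=1}\cO_{Y_S}\to\cdots .$$

So both $L$ and $F$ can be computed from the last complex. By Lemma \ref{lem:forms} its terms are acyclic, and its double complex of global sections is
$$\bigoplus_{p,q}C^q(K;\F^p)\otimes\C$$
with zero de Rham differential. This double complex is the direct sum of its rows. Hence the spectral sequence degenerates at $E_2$, and $H^k(\cZ_\infty;\C)$ is the direct sum of the spaces $V^a=H^{k-a}(C^\bullet(K;\F^a))\otimes\C$. The subspace $L_p\otimes\C$ is the sum of those with $k-a\ge k-p$, and $F^p$ is the sum of those with $a\ge p$. This proves (2). \qed

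\end{document}
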